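\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sarc}[1]{\gamma_{\rm sarc}^{#1}}
\newcommand{\larc}[1]{\gamma_{\rm larc}^{#1}}
\newcommand{\lop}[1]{\gamma_{\rm loop}^{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Penalized pinned $p$-elasticae]{Classification, stability and Morse index of penalized pinned $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-elastica, pinned boundary condition, stability, Morse index}
\subjclass[2020]{Primary: 53A04, Secondary: 49Q10, 34B24}

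\begin{abstract}
We study the length-penalized $p$-bending energy of curves in $\R^d$ with prescribed endpoints, for all $p\in(1,\infty)$ and $d\ge2$. We list all critical points, compute the Morse index of each one, and determine all local minimizers. We also find the nontrivial critical points of least energy. The dichotomy proved by M\"uller and Yoshizawa for $p=d=2$ persists exactly for $p$ below a critical exponent $p_2>5/2$. For larger $p$, an arc with two to five modes can have less energy than every loop.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in(1,\infty)$ and $d\ge2$. The \emph{$p$-bending energy} of an immersed curve $\gamma$ in $\R^d$ with curvature vector $\kappa$, and its length-penalized version, are
\[
B[\gamma]:=\int_\gamma|\kappa|^p\dd s,\qquad \mathcal E_\lambda[\gamma]:=B[\gamma]+\lambda L[\gamma],
\]
where $L$ is the length and $\lambda>0$. For $\ell>0$ we consider $\mathcal E_\lambda$ on
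\[
A_\ell:=\{\gamma\in W^{2,p}(0,1;\R^d)\mid \gamma'\ne0\text{ on }[0,1],\ \gamma(0)=0,\ \gamma(1)=\ell e_1\}.
\]
Its critical points are called \emph{penalized pinned $p$-elasticae}, and its local minimizers are called \emph{stable}. The line segment is the global minimizer. We refer to all other critical points as \emph{nontrivial}.

For $p=d=2$, M\"uller and Yoshizawa \cite{MuY} found all critical points (see also \cite[Remark 4.3]{MW}), decided which are stable, and identified the nontrivial one of least energy. Their answers are governed by a constant $\hat\lambda\simeq0.70107$. For general $p$ and $d$, the problem with \emph{fixed length} is well understood. Its critical points are classified in \cite{MYpin,GM}, and its local minimizers in \cite{MYrig,MYstab,MYflat}. These works describe the shapes that can occur in our problem. They do not tell how many lengths are compatible with a given $\lambda$, or which minimizers survive when the length is released, and they do not give Morse indices. We settle these questions for all $p$ and $d$.

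We begin with the classification. For $\mu>1$ put
\[
X(\mu):=\int_{-\theta_\mu}^{\theta_\mu}\frac{\cos\theta}{(1+\mu\cos\theta)^{1/p}}\dd\theta,\qquad\theta_\mu:=\arccos(-1/\mu).
\]
The function $X$ has exactly one critical point, a maximum with value $\hat X>0$. The limit $\check X:=-X(1+)>0$ is finite if and only if $p>2$ (see Lemma~\ref{lem:X}). We define two thresholds and two integers by
\begin{gather*}
\hat\lambda_p:=(p-1)\hat X^p,\qquad\check\lambda_p:=(p-1)\check X^p,\\
n_{\lambda,\ell}:=\big\lceil(\lambda\ell^p/\hat\lambda_p)^{1/p}\big\rceil,\qquad m_{\lambda,\ell}:=\big\lfloor(\lambda\ell^p/\check\lambda_p)^{1/p}\big\rfloor .
\end{gather*}
Thus $m_{\lambda,\ell}=0$ if $p\le2$. Moreover $\hat\lambda_2=\hat\lambda$. The curves in the next theorem are described in Definition~\ref{def:curves}.

\begin{theorem}[Classification]\label{thm:class}
Up to reparametrization and isometries fixing the endpoints, the nontrivial critical points of $\mathcal E_\lambda$ in $A_\ell$ are exactly
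\begin{itemize}
\item[(i)] the shorter arcs $\sarc n$ and the longer arcs $\larc n$ with $n\ge n_{\lambda,\ell}$;
\item[(ii)] the loops $\lop n$ with $n>m_{\lambda,\ell}$;
\item[(iii)] the flat-cores with $n$ loops, where $1\le n\le m_{\lambda,\ell}$.
\end{itemize}
The arcs $\sarc n$ and $\larc n$ coincide if and only if $\lambda\ell^p=n^p\hat\lambda_p$.
\end{theorem}

Next we measure how unstable these curves are. The Morse index and the nullity are taken modulo reparametrizations (Definition~\ref{def:index}).

\begin{theorem}[Morse index]\label{thm:index}
A flat-core with $n$ loops has index $(d-2)n$, and $\lop n$ has index $(d-1)n$. If $\lambda\ell^p<n^p\hat\lambda_p$, then
\[
\ind\larc n=(d-1)(n-1),\qquad\ind\sarc n=(d-1)(n-1)+1 .
\]
These arcs and loops have nullity $d-2$, which is accounted for by rotations about the $e_1$-axis. If $\lambda\ell^p=n^p\hat\lambda_p$, then $\sarc n=\larc n$ has index $(d-1)(n-1)$ and nullity $d-1$.
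\end{theorem}

Among the curves of index zero, the stable ones are as follows.

\begin{theorem}[Stability]\label{thm:stab}
A nontrivial penalized pinned $p$-elastica is stable if and only if either
\begin{itemize}
\item[(i)] $\lambda\ell^p<\hat\lambda_p$ and it is $\larc1$, or
\item[(ii)] $d=2$ and it is a quasi-alternating flat-core.
\end{itemize}
Curves as in {\rm(ii)} exist if and only if $d=2<p$ and $\lambda\ell^p>\check\lambda_p$.
\end{theorem}

Finally we compare energies. By a \emph{one-loop curve} we mean $\lop1$ if $m_{\lambda,\ell}=0$, and any flat-core with one loop otherwise.

\begin{theorem}[Nontrivial critical points of least energy]\label{thm:energy}
There are exponents $\frac52<p_2<p_3<p_4<p_5<\infty$, independent of $d$, with the following property. Let $n=n_{\lambda,\ell}$, and let $\mathcal M$ be the set of minimizers of $\mathcal E_\lambda$ among nontrivial critical points, up to reparametrization and isometry.
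\begin{itemize}
\item[(i)] If $n=1$, then $\mathcal M=\{\larc1\}$.
\item[(ii)] If $n\ge6$, or if $2\le n\le5$ and $p<p_n$, then $\mathcal M$ is the set of one-loop curves.
\item[(iii)] If $2\le n\le5$ and $p\ge p_n$, there is $\lambda^\dagger_{p,n}\in(0,n^p\hat\lambda_p]$ such that $\mathcal M$ consists of the one-loop curves if $\lambda\ell^p<\lambda^\dagger_{p,n}$, of $\larc n$ if $\lambda\ell^p>\lambda^\dagger_{p,n}$, and of both in case of equality. Moreover, $\lambda^\dagger_{p,n}<n^p\hat\lambda_p$ if and only if $p>p_n$.
\end{itemize}
\end{theorem}

For $p=d=2$, Theorems~\ref{thm:class}, \ref{thm:stab} and \ref{thm:energy} reduce to \cite[Theorems 1.1--1.3]{MuY}. In that case the least energy is attained by $\larc1$ if it exists, and by the loop otherwise. Theorem~\ref{thm:energy} shows that this dichotomy holds for all $\lambda$ and $\ell$ if and only if $p<p_2$. Each $p_n$ is the unique zero of an explicit function, which we do not evaluate numerically.

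We close with some comments on the proofs. The count of critical points comes from a linear differential equation for $X$. For the index we vary the unit tangent rather than the curve. This gives a second variation for every $p$, although the classical one may fail to exist (cf.\ \cite[Appendix A]{MYrig}). We then treat the constraints by explicit Jacobi fields. This way of counting negative directions, and the change of index at a fold, go back to Maddocks \cite{Mad84,Mad87}, who analyzed the linear stability of classical rods. The reduction of Theorem~\ref{thm:stab}(i) to a one-parameter family is taken from \cite{MuY}. Flat-cores were discovered by Watanabe \cite{Wat}, and Theorem~\ref{thm:stab}(ii) is the penalized counterpart of results in \cite{MYrig,MYstab,MYflat}.

\subsection*{Organization}
Section~\ref{sec:class} proves Theorem~\ref{thm:class}, Section~\ref{sec:stab} proves Theorems~\ref{thm:index} and \ref{thm:stab}, and Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}. Two computational lemmas are proved in Appendix~\ref{sec:app}.

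\section{Classification}\label{sec:class}

Throughout, we write
\[
a:=1/p,\qquad\nu:=1-a .
\]
A dilation turns $\lambda$ into $p-1$, preserves $\lambda\ell^p$, and multiplies the energy by a constant. \emph{We therefore assume $\lambda=p-1$} and work with $E:=\mathcal E_\lambda/p=aB+\nu L$. Then $n_{\lambda,\ell}=\lceil\ell/\hat X\rceil$ and $m_{\lambda,\ell}=\lfloor\ell/\check X\rfloor$. Criticality and stability are invariant under reparametrization, so we parametrize the curve under study by arclength on $[0,L]$. We put $T:=\gamma'$ and $w:=|T'|^{p-2}T'$, and we split vectors as $v=v_1e_1+v^\perp$.

\begin{lemma}[Euler--Lagrange system]\label{lem:EL}
A curve $\gamma\in A_\ell$ is critical if and only if $w\in C^1([0,L])$, $w(0)=w(L)=0$, and for some $\tau\in\R$
\begin{equation}\label{eq:EL}
w'=-|T'|^pT+\nu\tau(e_1-T_1T),\qquad|T'|^p=1+\tau T_1 .
\end{equation}
In this case $B[\gamma]-L=\tau\ell$.
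\end{lemma}

\begin{proof}
The first variation of $E$ in a direction $\eta$ vanishing at both ends is
\[
\int_0^L\Big(w\cdot\eta''+\big(\nu-(1+\nu)|T'|^p\big)T\cdot\eta'\Big)\dd s .
\]
Here $\eta'$ is an arbitrary $W^{1,p}$-function of mean zero. Hence $\gamma$ is critical if and only if $w\in W^{1,1}$ vanishes at both ends and
\[
w'=\big(\nu-(1+\nu)|T'|^p\big)T+\nu b\quad\text{for some }b\in\R^d .
\]
In that case $w$ is continuous, hence so is $T'$, and $w\in C^1$. Integrating $(T\wedge w)'=\nu T\wedge b$ gives $\ell e_1\wedge b=0$, so $b=\tau e_1$. Since $w\cdot T=0$, we have $w'\cdot T=-|T'|^p$, and \eqref{eq:EL} follows. Conversely, \eqref{eq:EL} gives the last display with $b=\tau e_1$. The final assertion is the integral of the second equation in \eqref{eq:EL}.
\end{proof}

For $\mu\ge1$ let $c:=1/\mu$ and $y:=1+\mu\cos\theta$. With all integrals taken over $|\theta|<\theta_\mu$, set
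\[
S:=\int y^{-a}\dd\theta,\quad X=\int y^{-a}\cos\theta\dd\theta,\quad M:=\int y^{-a}\cos^2\theta\dd\theta,\quad W:=\int y^\nu\dd\theta,
\]
and $r:=X/S\in(-1,1)$. For $\mu=1$ the integral $S$ is finite if and only if $p>2$. The substitution $\sin(\theta/2)=q\sin\varphi$ with $q^2=(1+c)/2$ gives
\begin{equation}\label{eq:subst}
y^{-a}\dd\theta=\frac{2q}{(1+\mu)^a}\,\frac{(\cos\varphi)^{1-2a}}{\sqrt{1-q^2\sin^2\varphi}}\dd\varphi,\qquad|\varphi|<\frac\pi2 .
\end{equation}
So these functions are smooth in $(\mu,p)\in(1,\infty)^2$. For $p=2$ we get $X^2=8(2q^2-1)(2\mathrm E(q)-\mathrm K(q))^2$, which is the function $g(q)$ of \cite{MuY}.

The identities below correspond to the derivative formulae for $p$-elliptic integrals in \cite[Section 2]{MYpin}. A direct proof is given in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:id}
For $\mu>1$ we have $W=S+\mu X$, $W'=\nu X$, $S'=-aX-\mu X'$, and
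\begin{align}
(1+\nu)M&=\nu S-cX,\label{eq:M}\\
(\mu^2-1)X'&=aS+(c-a\mu)X,\label{eq:ODE}\\
a+\nu\mu r&>0.\label{eq:pos}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:X}
The function $X$ has a unique zero $\mu_*$ and a unique critical point $\hat\mu$ in $(1,\infty)$, and $\mu_*<\hat\mu$. We have $X'>0$ on $(1,\hat\mu)$, $X''(\hat\mu)<0$, $X'<0$ on $(\hat\mu,\infty)$, and $X(\infty)=0$. If $p\le2$ then $X(1+)=-\infty$, and if $p>2$ then $X(1+)=X(1)<0$. Moreover, $\Delta:=X'W+aX^2$ satisfies
\begin{equation}\label{eq:Delta}
(\mu^2-1)\Delta=S^2(a+cr+\nu r^2)>0,\qquad r'=\Delta/S^2>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:subst}, $\mu^aX$ has a positive finite limit as $\mu\to\infty$. Now let $\mu\to1$. If $p\le2$, then $S\to\infty$ while $W$ is bounded, so $X\to-\infty$. If $p>2$, then $X\to X(1)$ by \eqref{eq:subst} and dominated convergence. Comparing the integrand at $\theta$ and $\pi-\theta$ shows $X(1)<0$.

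Wherever $X\le0$, \eqref{eq:ODE} and \eqref{eq:pos} give
\[
(\mu^2-1)X'>(c-\mu)X\ge0 .
\]
Hence $X$ has exactly one zero $\mu_*$, and $X'>0$ on $(1,\mu_*]$. At a critical point of $X$, differentiating \eqref{eq:ODE} yields
\[
(\mu^2-1)X''=-(a^2+a+c^2)X .
\]
So every critical point in $(\mu_*,\infty)$ is a nondegenerate maximum. Since $X(\mu_*)=X(\infty)=0$, there is exactly one.

The equalities in \eqref{eq:Delta} follow from Lemma~\ref{lem:id}. If $r\ge0$, positivity is clear from the first of them. If $r<0$, it follows from $X'>0$.
\end{proof}

We now describe the critical points. Let $\omega\perp e_1$ be a unit vector, $\sigma\in\{\pm1\}$, $\mu>1$ and $n\in\mathbf N$. Let $\theta:[0,nS(\mu)]\to\R$ start at $-\theta_\mu$ and run $n$ times monotonically between $-\theta_\mu$ and $\theta_\mu$, back and forth, with $|\theta'|^p=1+\mu\cos\theta$. The curve starting at $0$ with tangent
\begin{equation}\label{eq:T}
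T=\sigma(\cos\theta\,e_1+\sin\theta\,\omega)
\end{equation}
ends at $\sigma nX(\mu)e_1$, and its $p$-bending energy is $nW(\mu)$. If $p>2$, we may also take $\mu=1$, $n=1$ and $\sigma=-1$. We call the result the \emph{core loop} in direction $\omega$. It has tangent $e_1$ and zero curvature at both ends, and its displacement is $\check Xe_1$.

\begin{definition}\label{def:curves}
\begin{itemize}
\item[(i)] If $\ell/n\le\hat X$, let $\mu_{\rm l}\le\hat\mu\le\mu_{\rm s}$ be the solutions of $X(\mu)=\ell/n$. The \emph{shorter arc} $\sarc n$ and the \emph{longer arc} $\larc n$ are given by \eqref{eq:T} with $\sigma=1$ and with $\mu=\mu_{\rm s}$ and $\mu=\mu_{\rm l}$, respectively.
\item[(ii)] If $\ell/n<\check X$, the \emph{loop} $\lop n$ is given by \eqref{eq:T} with $\sigma=-1$ and $X(\mu)=-\ell/n$.
\item[(iii)] A \emph{flat-core with $n$ loops} is a concatenation in which segments of direction $e_1$ and lengths $L_0,\dots,L_n\ge0$ alternate with core loops in directions $\omega_1,\dots,\omega_n$, where $n\check X+\sum_jL_j=\ell$. For $d=2$ it is \emph{quasi-alternating} if $L_0>0$, $L_n>0$, and $L_j>0$ whenever $\omega_j\ne\omega_{j+1}$.
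\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\gamma$ be critical. From $T'(0)=0$ and \eqref{eq:EL} we get $\mu:=|\tau|\ge1$. Put $\sigma:=\sign\tau$ and $U:=\sigma T$, so that $|U'|^p=1+\mu U_1$.

Since $(T\wedge w)'=\nu\tau T\wedge e_1$ and $w(0)=0$, we have $T^\perp\wedge w^\perp\equiv0$. Hence $U^\perp$ has constant direction on every interval where it does not vanish. At a point where $U=e_1$, the vector $U'$ is nonzero and orthogonal to $e_1$. Such points are therefore isolated, and by continuity of $U'$ the line spanned by $U^\perp$ is the same on both sides. Consequently, on every interval where $U\ne-e_1$, the tangent has the form \eqref{eq:T} with a fixed $\omega$ and $|\theta|<\pi$. With $k:=\theta'$, the system \eqref{eq:EL} becomes
\begin{equation}\label{eq:pend}
(|k|^{p-2}k)'=-\nu\mu\sin\theta,\qquad|k|^p=1+\mu\cos\theta .
\end{equation}

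Suppose $\mu>1$. Then $U_1\ge-1/\mu>-1$, so \eqref{eq:T} holds on $[0,L]$. The zeros of $k$ are the points where $|\theta|=\theta_\mu$. They include $0$ and $L$, and $|k|^{p-2}k$ has a nonzero derivative at each of them. So, after possibly replacing $(\theta,\omega)$ by $(-\theta,-\omega)$, the curve is the one constructed above, for some $n$. The boundary condition reads $\sigma nX(\mu)=\ell$. By Lemma~\ref{lem:X}, its solutions are those in Definition~\ref{def:curves}(i) and (ii).

Suppose $\mu=1$. Then $U(0)=U(L)=-e_1$. On each component of $\{U\ne-e_1\}$ we have $k\ne0$, so $\theta$ runs monotonically through $(-\pi,\pi)$. The component thus has length $S(1)$. Hence there are finitely many components, say $n$, and $n=0$ if $p\le2$. Each contributes $-\check Xe_1$ to $\int U\dd s$, and $U=-e_1$ elsewhere. Since $\ell>0$, this forces $\sigma=-1$. So $\gamma$ is the segment or a flat-core, and the latter requires $n\check X\le\ell$.

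Conversely, consider one of the listed curves and put $\tau=\sigma\mu$. Where $k\ne0$, the second equation in \eqref{eq:pend} implies the first. Thus \eqref{eq:EL} holds except at finitely many points, and hence everywhere by continuity. Lemma~\ref{lem:EL} shows that the curve is critical.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{The second variation}
Fix a nontrivial critical point $\gamma$ and write $B=B[\gamma]$. For $\tilde T\in W^{1,p}(0,L;\mathbf S^{d-1})$ close to $T$, put $\rho:=\ell^{-1}|\int_0^L\tilde T\dd s|$. After a small rotation, the curve $\rho^{-1}\int_0^s\tilde T$ joins $0$ to $\ell e_1$. It is close to $\gamma$ in $W^{2,p}$, and its energy is
\[
J(\tilde T):=a\rho^{p-1}\int_0^L|\tilde T'|^p\dd s+\frac{\nu L}\rho .
\]
All constant-speed curves near $\gamma$ with these endpoints arise in this way. Let
\[
\mathcal V:=\Big\{V\in W^{1,p}(0,L;\R^d)\ \Big|\ V\cdot T=0,\ \int_0^L|T'|^{p-2}|V'|^2\dd s<\infty\Big\}.
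\]
The last condition is automatic if $p\ge2$.

\begin{lemma}\label{lem:second}
Let $V\in\mathcal V$ and $T_\varepsilon:=(T+\varepsilon V)/|T+\varepsilon V|$. Then $J(T_\varepsilon)=J(T)+\frac12\varepsilon^2Q(V)+o(\varepsilon^2)$, where
\begin{align*}
Q(V)&:=Q_0(V)+\frac{\nu\tau}\ell\Big|\int V^\perp\Big|^2+\beta\Big(\int V_1\Big)^2,\qquad\beta:=\frac{(p-1)(2L-B)}{\ell^2},\\
Q_0(V)&:=\int\Big(|T'|^{p-2}|V'|^2+(p-2)|T'|^{p-4}(T'\cdot V')^2-\big(|T'|^p+\nu\tau T_1\big)|V|^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
We have $T_\varepsilon'=T'+\varepsilon V'+\varepsilon^2Z_\varepsilon$, where $|Z_\varepsilon|\le C(|T'|+|V'|)$ and $Z_\varepsilon\to-\frac12|V|^2T'-(V\cdot V')T$ almost everywhere. The remainder $|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta$ is bounded by $C|\xi|^{p-2}|\eta|^2$ if $p\le2$, and by $C(|\xi|^{p-2}|\eta|^2+|\eta|^p)$ if $p>2$. Dominated convergence gives $\int|T_\varepsilon'|^p=B+\varepsilon\dot B+\frac12\varepsilon^2\ddot B+o(\varepsilon^2)$. By \eqref{eq:EL},
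\[
\dot B=p\int w\cdot V'=-p\nu\tau\int V_1,\qquad a\ddot B=Q_0(V)+\nu\tau\int T_1|V|^2 .
\]
The derivatives of $\rho$ at $\varepsilon=0$ are
\[
\dot\rho=\frac1\ell\int V_1,\qquad\ddot\rho=-\frac1\ell\int T_1|V|^2+\frac1{\ell^2}\Big|\int V^\perp\Big|^2 .
\]
Since $B-L=\tau\ell$, the first-order coefficient $a\dot B+\nu(B-L)\dot\rho$ of $J$ vanishes. The second-order coefficient is
\[
a\ddot B+\nu(B-L)\ddot\rho+2\nu\dot\rho\dot B+\nu\big((p-2)B+2L\big)\dot\rho^2=Q(V).\qedhere
\]
\end{proof}

The linearized boundary condition is $\int V^\perp=0$. This leads to the following definition.

\begin{definition}\label{def:index}
Let $\mathcal V_0:=\{V\in\mathcal V\mid\int V^\perp=0\}$. The \emph{Morse index} $\ind\gamma$ is the maximal dimension of a subspace of $\mathcal V_0$ on which $Q$ is negative definite. The \emph{nullity} is the dimension of the kernel of $Q|_{\mathcal V_0}$.
\end{definition}

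For $p\ge2$ the functional $J$ is $C^2$, and $Q|_{\mathcal V_0}$ is the usual Hessian of $E$ on constant-speed curves in $A_\ell$. For every $p$, Lemma~\ref{lem:second} shows that a curve of positive index is unstable.

On an interval where \eqref{eq:T} holds, write $V=\phi\,(-\sin\theta\,e_1+\cos\theta\,\omega)+\psi$, where $\psi=(\psi_1,\dots,\psi_{d-2})$ is orthogonal to $e_1$ and $\omega$. The contribution of this interval to $Q_0$ is $q_\parallel(\phi)+\sum_iq_\perp(\psi_i)$, where
\begin{align*}
q_\parallel(\phi)&:=\int\Big((p-1)|k|^{p-2}\phi'^2-\nu\mu\cos\theta\,\phi^2\Big),\\
q_\perp(\psi)&:=\int\Big(|k|^{p-2}\psi'^2-\big(|k|^p+\nu\mu\cos\theta\big)\psi^2\Big).
\end{align*}
Both forms have the shape $\int(P\phi'^2-R\phi^2)$. We write $\phi^{[1]}:=P\phi'$ and $\mathcal L\phi:=-(\phi^{[1]})'-R\phi$. From \eqref{eq:pend} we obtain
\begin{equation}\label{eq:Jacobi}
\mathcal L_\parallel k=0,\qquad\mathcal L_\parallel1=-\nu\mu\cos\theta,\qquad\mathcal L_\perp\sin\theta=0,\qquad\mathcal L_\perp\cos\theta=-\nu\mu .
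\end{equation}

\subsection{Morse index}
We use Sturm's oscillation theorem in the following form.

\begin{lemma}\label{lem:Sturm}
Let $P>0$ a.e., $1/P\in L^1(0,L)$ and $R\in C([0,L])$. Let $H$ be the space of absolutely continuous $\phi$ with $\int P\phi'^2<\infty$. Suppose that $\mathcal Lz=0$, that $z$ has exactly $n$ zeros in $(0,L)$, and that
\[
z^{[1]}(0)=0,\qquad z(L)\ne0,\qquad z(L)z^{[1]}(L)\ge0 .
\]
Then $\int(P\phi'^2-R\phi^2)$ has index $n$ on $H$. Its kernel is $\R z$ if $z^{[1]}(L)=0$, and is trivial otherwise.
\end{lemma}

\begin{proof}
Let $\Lambda_0<\Lambda_1<\cdots$ be the Neumann eigenvalues of $\mathcal L$. The Pr\"ufer angle of $\mathcal L-\Lambda$ with initial value $\pi/2$ has, at $s=L$, a value that increases strictly in $\Lambda$ and equals $j\pi+\pi/2$ at $\Lambda_j$; see \cite[Chapter 4]{Zettl}. By hypothesis, its value at $\Lambda=0$ lies in $(n\pi,n\pi+\pi/2]$. Hence $\Lambda_{n-1}<0\le\Lambda_n$, with equality if and only if $z^{[1]}(L)=0$.
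\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index} for arcs and loops]
Here $\mu>1$ and $\int\cos\theta\dd s=\sigma\ell=rL$, while $\int\sin\theta\dd s=0$. The zeros of $|k|^{p-2}k$ are simple, so $|k|^{2-p}\in L^1$ and Lemma~\ref{lem:Sturm} applies to both forms. The space $H\cap W^{1,p}$ is dense in $H$. Indeed, $H\subset W^{1,p}$ if $p\le2$, and Lipschitz functions are dense in $H$ if $p>2$. The kernels found below consist of Lipschitz functions. We may therefore compute in $H$. On $\mathcal V_0$ we have
\[
Q=q_\parallel(\phi)+\beta\Big(\int\phi\sin\theta\Big)^2+\sum_{i=1}^{d-2}q_\perp(\psi_i),\qquad\int\phi\cos\theta=0,\quad\int\psi_i=0 .
\]
Put $n_\sigma:=n-1$ if $\sigma=1$, and $n_\sigma:=n$ if $\sigma=-1$.

\emph{Step 1: directions out of the plane.}
Lemma~\ref{lem:Sturm} with $z=\sin\theta$ shows that $q_\perp$ has index $n$ and kernel $\R\sin\theta$. The function $\cos\theta$ satisfies the Neumann conditions. By \eqref{eq:Jacobi}, its $q_\perp$-orthogonal complement is $\{\int\psi=0\}$, and $q_\perp(\cos\theta)=-\nu\mu\sigma\ell$. On this complement, $q_\perp$ therefore has index $n_\sigma$ and kernel $\R\sin\theta$. The kernel corresponds to a rotation about the $e_1$-axis.

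\emph{Step 2: the index of $q_\parallel$.}
Let $x(s):=\int_0^s\cos\theta$, and for $b\in\R$ let
\[
u_b:=\sin\theta-\nu(x-bs)k .
\]
Using \eqref{eq:pend} and $(p-1)a=\nu$, we compute
\begin{align*}
u_b^{[1]}&=\nu\big(\cos\theta+(p-1)b\big)|k|^{p-2}k+\nu^2\mu(x-bs)\sin\theta,\\
\mathcal L_\parallel u_b&=(p-1)(a+\nu\mu b)\sin\theta .
\end{align*}
Take $z:=u_b$ with $b=-a/(\nu\mu)$. Then $\mathcal L_\parallel z=0$ and $z^{[1]}(0)=0$. At the zeros of $k$ we have $z=\sin\theta\ne0$. By Sturm's separation theorem and $\mathcal L_\parallel k=0$, the function $z$ has exactly $n$ zeros. Moreover, by \eqref{eq:pos},
\[
z(L)z^{[1]}(L)=\nu L(a+\nu\mu r)\sin^2\theta_\mu>0 .
\]
So $q_\parallel$ has index $n$ and trivial kernel.

\emph{Step 3: the constraints.}
Let $u:=u_r$. Since $x(s)=rs$ at all zeros of $k$, the $C^1$-function $u^{[1]}$ vanishes at these points. Thus $u$ is Lipschitz and satisfies the Neumann conditions. For $\phi\in H$ we get
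\[
q_\parallel(1,\phi)=-\nu\mu\int\phi\cos\theta,\qquad q_\parallel(u,\phi)=(p-1)(a+\nu\mu r)\int\phi\sin\theta .
\]
In particular $q_\parallel(u,1)=0$, and so $\int u\cos\theta=0$. Integration by parts, \eqref{eq:M} and \eqref{eq:Delta} give
\[
I:=\int u\sin\theta=\int\sin^2\theta-\nu\int(\cos\theta-r)\cos\theta=L(a+cr+\nu r^2)>0 .
\]
Let $H_*:=\{\phi\in H\mid\int\phi\cos\theta=\int\phi\sin\theta=0\}$. Then $H=\R1\oplus\R u\oplus H_*$ is a $q_\parallel$-orthogonal decomposition, with $q_\parallel(1)=-\nu\mu\sigma\ell$ and $q_\parallel(u)>0$. Hence $q_\parallel$ has index $n_\sigma$ and trivial kernel on $H_*$.

The in-plane part of $\mathcal V_0$ corresponds to $\R u\oplus H_*$. This sum is $Q$-orthogonal, and $Q=q_\parallel$ on $H_*$. Since $B=L(1+\mu r)$, we have $\beta=(p-1)(1-\mu r)/(r^2L)$. Therefore
\begin{align*}
Q(u)&=(p-1)I\Big(a+\nu\mu r+\frac{(1-\mu r)(a+cr+\nu r^2)}{r^2}\Big)\\
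&=\frac{(p-1)I}{r^2}\big(a+(c-a\mu)r\big)=\frac{(p-1)(\mu^2-1)I}{r^2S}\,X'(\mu),
\end{align*}
by \eqref{eq:ODE}. Thus $u$ is a negative direction if $\mu>\hat\mu$, a null direction if $\mu=\hat\mu$, and a positive direction if $\mu<\hat\mu$. Altogether the index is $(d-1)n_\sigma$, plus one if $\mu>\hat\mu$. The nullity is $d-2$, plus one if $\mu=\hat\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index} for flat-cores]
Here $p>2$, $\tau=-1$ and $\beta>0$. Since $J$ is $C^2$ and rotation invariant, the fields $T_1\xi-(T\cdot\xi)e_1$ with $\xi\perp e_1$ lie in the kernel of $Q$. They form a complement of $\mathcal V_0$ in $\mathcal V$. So $Q$ has the same index on both spaces.

Let $V=(\cos\theta)_+\xi_j$ on the $j$-th loop, where $\xi_j\perp e_1,\omega_j$, and let $V=0$ on the segments. Then $V_1=0$, so $Q(V)\le Q_0(V)$. By \eqref{eq:Jacobi}, $q_\perp((\cos\theta)_+)=-\nu\int(\cos\theta)_+<0$ on each loop. Hence the index is at least $(d-2)n$.

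On $\mathcal V_0$ we have $Q\ge Q_0$. It thus suffices to show that $Q_0(V)\ge0$ whenever $\psi$ vanishes at the midpoint of each loop, since these are $(d-2)n$ linear conditions. The segments contribute $\nu\int|V|^2\ge0$. On the loops we use Picone's identity
\[
P\phi'^2-R\phi^2=Pz^2\big((\phi/z)'\big)^2+\big(\phi^2z^{[1]}/z\big)',
\]
valid where $\mathcal Lz=0$ and $z\ne0$. For $q_\parallel$ take $z=k$, so that $z^{[1]}/z=-\nu\sin\theta\,(1+\cos\theta)^{-a}$. For $q_\perp$ take $z=\sin\theta$ on each half of the loop, so that $z^{[1]}/z=(1+\cos\theta)^\nu\cot\theta$. Both quotients tend to $0$ as $\theta\to\pm\pi$, because $p>2$. At the midpoint $s_0$, the second quotient is $O(|s-s_0|^{-1})$, while $\psi_i^2=o(|s-s_0|)$. All boundary terms therefore vanish, and $Q_0(V)\ge0$.
\end{proof}

\subsection{Local minimizers}
It remains to examine the curves of index zero, namely $\larc1$ and planar flat-cores. For $\mu\in(1,\infty)\setminus\{\mu_*\}$, let $\gamma^\mu\in A_\ell$ be the curve \eqref{eq:T} with $n=1$ and $\sigma=\sign X(\mu)$, dilated by $t:=\ell/|X(\mu)|$. Its length is $\ell/|r(\mu)|$. With constant speed, its angle and its curvature depend continuously on $\mu$ in the uniform norm. We quote two facts about the fixed-length problem.

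\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(i)] For $\mu>\mu_*$, the curve $\gamma^\mu$ minimizes $B$ among all curves in $A_\ell$ of the same length.
\item[(ii)] If $d=2$, a flat-core that is not quasi-alternating is not a local minimizer of $B$ among curves in $A_\ell$ of the same length.
\end{itemize}
\end{proposition}

Part (i) is \cite[Theorem 1.4]{MYpin} together with \cite[Corollary 1.7]{GM}; in their terminology, $\gamma^\mu$ is the $(p,r(\mu),1)$-arc. Part (ii) is \cite[Theorem 2.13]{MYrig}.

\begin{lemma}\label{lem:arc}
The arc $\larc1$ is stable if $\ell<\hat X$, and unstable if $\ell=\hat X$.
\end{lemma}

\begin{proof}
We have $E[\gamma^\mu]=at^{1-p}W+\nu tS$ and $t'=-tX'/X$. Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:family}
\frac{\mathrm d}{\mathrm d\mu}E[\gamma^\mu]=\frac{\nu t\Delta}X\Big(\frac{|X|^p}{\ell^p}-1\Big).
\end{equation}
If $\ell=\hat X$, this is negative for all $\mu>\hat\mu$, so $\larc1=\gamma^{\hat\mu}$ is unstable. If $\ell<\hat X$, then $X'(\mu_{\rm l})>0$, and $E[\gamma^\mu]$ has a local minimum at $\mu_{\rm l}$. Since $r'>0$, every $\Gamma\in A_\ell$ close to $\larc1$ has the same length as some $\gamma^\mu$ with $\mu$ close to $\mu_{\rm l}$. Proposition~\ref{prop:known}(i) then yields $E[\Gamma]\ge E[\gamma^\mu]\ge E[\larc1]$.
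\end{proof}

\begin{remark}
On $(1,\mu_*)$, formula \eqref{eq:family} shows that $\lop1$ \emph{minimizes} the energy within the family $\gamma^\mu$. The sign stated in Lemma 3.5(iii) of the arXiv version of \cite{MuY} should therefore be reversed. The instability of the loop asserted there is nevertheless true, by Theorem~\ref{thm:index}.
\end{remark}

The next proof uses Young's inequality as in the theory of phase transitions. For elasticae this idea appears in \cite{Miura}.

\begin{lemma}\label{lem:flat}
If $d=2$, every quasi-alternating flat-core $\gamma$ is stable, even with respect to $C^1$-small perturbations in $A_\ell$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the tangential angle of $\gamma$ with $\varphi(0)=0$. Let $\Gamma$ be a competitor, parametrized on $[0,L]$, with $|\Gamma'|\ge\frac12$ and with a tangential angle $\vartheta$ satisfying $|\vartheta-\varphi|\le\delta<1$. For an interval $I\subset[0,L]$ put
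\[
F(I):=\int_{\Gamma|_I}\big(a|\partial_s\vartheta|^p+\nu(1-\cos\vartheta)\big)\dd s .
\]
Then $E[\Gamma]=\nu\ell+F([0,L])$, while $E[\gamma]=\nu\ell+nW(1)$. Let $\Phi(t):=\int_0^t(1-\cos v)^\nu\dd v$ and $h:=\Phi(\vartheta)-\Phi(\varphi)$. Note that $\Phi(t+2\pi)=\Phi(t)+W(1)$.

First let $I=[x_1,x_2]$ be a maximal run of $j$ adjacent loops. They all turn in the same direction. Young's inequality $a\xi^p+\nu\eta\ge\xi\eta^\nu$ gives
\begin{equation}\label{eq:run}
F(I)\ge|\Phi(\vartheta(x_2))-\Phi(\vartheta(x_1))|\ge jW(1)-|h(x_1)|-|h(x_2)| .
\end{equation}

Now let $I=[x_1,x_2]$ be a segment of positive length. We may assume $\varphi=0$ on $I$. Put $\varepsilon:=\min_I|\vartheta|$ and write $1-\cos\vartheta=(1-\cos\varepsilon)+(\cos\varepsilon-\cos\vartheta)$. Applying Young's inequality on both sides of a minimum point of $|\vartheta|$, we get
\[
F(I)\ge\frac\nu2|I|(1-\cos\varepsilon)+\sum_{i=1,2}\int_0^{|\vartheta(x_i)|}(\cos\varepsilon-\cos v)_+^\nu\dd v .
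\]
For $A>0$ and $b\ge0$ we have $(A-b)_+^\nu\ge A^\nu-bA^{-a}$. With $A=1-\cos v$ and $b=1-\cos\varepsilon$, this yields
\[
F(I)\ge|h(x_1)|+|h(x_2)|+(1-\cos\varepsilon)\Big(\frac\nu2|I|-2\int_0^\delta\frac{\mathrm dv}{(1-\cos v)^a}\Big).
\]
Since $p>2$, the last bracket is positive for small $\delta$. Each endpoint of a run is an endpoint of a segment of positive length, so the segments absorb all the errors in \eqref{eq:run}. Hence $F([0,L])\ge nW(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Theorems~\ref{thm:class} and \ref{thm:index}, a stable nontrivial critical point is either $\larc1$ or a flat-core with $d=2$. The first case is settled by Lemma~\ref{lem:arc}. The second is settled by Lemma~\ref{lem:flat} and Proposition~\ref{prop:known}(ii), since a curve that is unstable at fixed length is unstable in $A_\ell$. Finally, quasi-alternating flat-cores exist exactly when $\ell>\check X$.
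\end{proof}

\section{Energy comparison}\label{sec:energy}

The energies of the critical points are themselves extremal values in $\mu$.

\begin{lemma}\label{lem:formula}
For $n\ge n_{\lambda,\ell}$,
\[
E[\larc n]=\min_{1\le\mu\le\hat\mu}\big(nW(\mu)-\nu\mu\ell\big)\le E[\sarc n],
\]
with equality only if the two arcs coincide. For $n\ge1$, the energy of $\lop n$, or of any flat-core with $n$ loops, equals
\[
\min_{\mu\ge1}\big(nW(\mu)+\nu\mu\ell\big),
\]
and this minimum is attained in $[1,\mu_*)$. Both minima are strictly increasing in $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:EL}, the energy of a nontrivial critical point is $B-\nu\tau\ell=nW(\mu)-\sigma\nu\mu\ell$. As a function of $\mu$, the right-hand side has derivative $\nu(nX-\sigma\ell)$. For $\sigma=1$, this is negative on $(1,\mu_{\rm l})$ and positive on $(\mu_{\rm l},\mu_{\rm s})$. For $\sigma=-1$, it changes sign from negative to positive at the parameter of $\lop n$ if $\ell/n<\check X$, and it is positive on $(1,\infty)$ otherwise. The last assertion follows from $W>0$.
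\end{proof}

The decisive comparison takes place at the fold $\ell=n\hat X$. Put
\[
G(p):=W(\hat\mu)-\nu(1+\hat\mu)\hat X .
\]
The following estimates are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(i)] If $1<p\le\frac52$, then $G(p)>\pi$.
\item[(ii)] For $p\ge\frac52$, the function $G$ is strictly decreasing in $p$. The functions $\nu\hat X$ and $W(\mu)$, for any fixed $\mu\ge1$, are nondecreasing in $p$.
\item[(iii)] As $p\to\infty$, we have $\hat X\to2$ and $G(p)\to\pi-2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By Lemma~\ref{lem:formula}, the only candidates are $\larc n$ with $n=n_{\lambda,\ell}$ and the one-loop curves. The difference of their energies is
\[
D_n(\ell):=\min_{1\le\mu\le\hat\mu}\big(nW-\nu\mu\ell\big)-\min_{1\le\mu\le\hat\mu}\big(W+\nu\mu\ell\big),\qquad0<\ell\le n\hat X .
\]
This function is continuous and strictly decreasing, and $D_n(0+)=(n-1)W(\mu_*)$. In particular $D_1<0$, which proves (i).

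Let $n\ge2$. Then the sign changes of $D_n$ are determined by the sign of
\[
\delta_n(p):=D_n(n\hat X)=\max_{\mu\ge1}\Big(nG(p)-n(\mu-1)\nu\hat X-W(\mu)\Big).
\]
The maximum is attained in $[1,\hat\mu]$, and $\hat\mu$ is smooth in $p$ because $X''(\hat\mu)\ne0$. So $\delta_n$ is continuous in $p$. Also, $\delta_n/n$ is strictly increasing in $n$.

By Jensen's inequality, $W(1)\le2\pi$. For $p\le\frac52$, Lemma~\ref{lem:G}(i) thus gives $\delta_n\ge2G-W(1)>0$. On $[\frac52,\infty)$, Lemma~\ref{lem:G}(ii) shows that $\delta_n$ is strictly decreasing. As $p\to\infty$, we have $W(1)\to2\pi$ and $\check X\to0$. For large $p$ we therefore have $n\hat X>\check X$, so the maximum is attained at $\mu=1$. By Lemma~\ref{lem:G}(iii),
\[
\lim_{p\to\infty}\delta_n(p)=n(\pi-2)-2\pi .
\]
This limit is negative for $n\le5$ and positive for $n\ge6$. Hence $\delta_n>0$ for all $p$ if $n\ge6$. If $2\le n\le5$, then $\delta_n$ has a unique zero $p_n>\frac52$, and it is positive exactly for $p<p_n$. The monotonicity of $\delta_n/n$ gives $p_2<p_3<p_4<p_5$.

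If $\delta_n>0$, then $D_n>0$ on $(0,n\hat X]$, which proves (ii). Otherwise $D_n$ has a unique zero $\ell^\dagger\in(0,n\hat X]$, and $\ell^\dagger<n\hat X$ if and only if $\delta_n<0$. This proves (iii) with $\lambda^\dagger_{p,n}:=(p-1)(\ell^\dagger)^p$.
\end{proof}

\appendix
\section{Technical proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
From $y^\nu=y\,y^{-a}$ we get $W=S+\mu X$ and $Z:=\int y^\nu\cos\theta\dd\theta=X+\mu M$. The function $y_+^\nu$ is absolutely continuous in $\mu$, so Fubini's theorem gives $W'=\nu X$ and $Z'=\nu M$. The formula for $S'$ follows.

Integrating $\partial_\theta(y^\nu\sin\theta)$ gives $Z=\nu\mu(S-M)$. This is equivalent to \eqref{eq:M}, and it implies $(1+\nu)Z=\nu(X+\mu S)$. Differentiating the last identity and using \eqref{eq:M}, we obtain $X'+S+\mu S'=\nu S-cX$. Inserting $S'=-aX-\mu X'$ gives \eqref{eq:ODE}.

If $p\le2$, then $aS+\nu\mu X=\nu W+(a-\nu)S>0$. If $p>2$, integrating $\partial_\theta(y^\nu\tan(\theta/2))$ gives
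\[
aS+\nu\mu X=(\mu-1)\int\Big(\frac1{1+\cos\theta}-a\Big)y^{-a}\dd\theta,
\]
which is positive because $a<\frac12$. This proves \eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Unless stated otherwise, all quantities are evaluated at $\mu=\hat\mu$. Then $r>0$, and \eqref{eq:ODE} gives $r(1-pc^2)=c$. Hence
\begin{equation}\label{eq:t}
t:=\mu r=\frac1{1-pc^2}>1,\qquad W=S(1+t),\qquad G=S(1+at-\nu r).
\end{equation}

(i) Here $a\ge\frac25$ and $\nu\le\frac35$. The inequality $X^2\le SM$ and \eqref{eq:M} give $(1+\nu)r^2+cr\le\nu$. Since $r=tc$ and $c^2=a(t-1)/t$, this reads
\[
a(t-1)\big((1+\nu)t+1\big)\le\nu .
\]
For $t\ge\frac32$ the left-hand side would be at least $\frac12+\frac3{10}\nu>\nu$. Thus $t<\frac32$. It follows that $\nu c\le\nu\sqrt{(1-\nu)/3}\le\frac29$, and
\[
\frac1t+a-\nu c\ge\frac23+\frac25-\frac29=\frac{38}{45}.
\]
By H\"older's inequality, $\pi+2c<2\theta_\mu\le W^aS^\nu=S(1+t)^a$. In view of \eqref{eq:t}, it suffices to show that
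\[
N:=\Big(1+\frac{2c}\pi\Big)(1+at-\nu r)-(1+t)^a\ge0 .
\]
The function $v\mapsto1+av-(1+v)^a$ vanishes to first order at $0$. Its second derivative is at least $a\nu(1+v)^{-2}$ for $v\ge0$. Since $t>1>r$, we get
\[
1+at-(1+t)^a\ge a\nu(1-\log2)\ge\tfrac3{25}\nu r .
\]
Therefore
\[
N\ge r\Big(-\frac{22}{25}\nu+\frac2\pi\Big(\frac1t+a-\nu c\Big)\Big)\ge r\Big(\frac{76}{45\pi}-\frac{66}{125}\Big)>0 .
\]

(ii) Here $\nu\ge\frac35$. We first claim that
\begin{equation}\label{eq:mu}
\sqrt p<\hat\mu\le\max\{7,\sqrt{3p}\}.
\end{equation}
The lower bound is contained in \eqref{eq:t}. Integrating $(1-\cos\theta)(\cos\theta+c)\ge0$ against $y^{-a}\dd\theta$ gives $M\le(1-c)X+cS$. Together with \eqref{eq:M}, this yields $r+c\ge\nu/(1+\nu)\ge\frac38$. If $\hat\mu^2\ge3p$, then $r\le\frac32c$ by \eqref{eq:t}, so $c\ge\frac3{20}$ and $\hat\mu<7$. This proves \eqref{eq:mu}. As a consequence,
\begin{equation}\label{eq:log}
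(1+c)\log(1+\hat\mu)\le p .
\end{equation}
Indeed, the left-hand side is an increasing function of $\hat\mu$. It is at most $\frac87\log8<\frac52$ if $\hat\mu\le7$, and at most $1+\hat\mu\le\hat\mu^2/3\le p$ otherwise.

We now differentiate with respect to $\nu$, which increases with $p$. The $\mu$-derivatives of $X$ and of $W-\nu(1+\mu)X$ vanish at $\hat\mu$, so only the explicit dependence on $\nu$ contributes. Since $\cos\theta$ and $\log y$ have the same sign,
\[
\frac{\mathrm d}{\mathrm d\nu}(\nu\hat X)=X+\nu\int y^{-a}\cos\theta\log y\dd\theta>0 .
\]
Using $\mu\cos\theta=y-1$, we also find
\[
\frac{\mathrm dG}{\mathrm d\nu}=-X+\int y^{-a}(y-1)\log y\,\big(\chi(y)-\nu(1+c)\big)\dd\theta,\qquad\chi(y):=\frac y{y-1}-\frac1{\log y}.
\]
The function $\chi$ extends continuously to $y=1$. It is increasing on $(0,\infty)$, because $y\log^2y\le(y-1)^2$. By \eqref{eq:log},
\[
\chi(y)\le\chi(1+\hat\mu)=1+c-\frac1{\log(1+\hat\mu)}\le\nu(1+c).
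\]
Hence $\mathrm dG/\mathrm d\nu\le-X<0$.

Finally, fix any $\mu\ge1$. Let $f(y):=\sqrt y\log y$ for $y>0$ and $f(y):=0$ for $y\le0$. Since $y^\nu\log y$ is nondecreasing in $\nu$,
\[
\partial_\nu W(\mu)=\int y^\nu\log y\dd\theta\ge2\int_0^{\pi/2}\big(f(1+\mu\cos\theta)+f(1-\mu\cos\theta)\big)\dd\theta .
\]
The sum $f(1+v)+f(1-v)$ is positive for $v\ge1$. On $(-1,1)$ it is even and vanishes at $0$. It is also convex there, because $f''(y)=-\frac14y^{-3/2}\log y$. Thus it is nonnegative, and $\partial_\nu W(\mu)\ge0$.

(iii) By \eqref{eq:mu}, as $p\to\infty$ we have $\hat\mu\to\infty$, $a\hat\mu\to0$ and $(1+\hat\mu)^{-a}\to1$. Dominated convergence in \eqref{eq:subst} gives $S\to\int_{-\pi/2}^{\pi/2}\mathrm d\theta=\pi$ and $X\to\int_{-\pi/2}^{\pi/2}\cos\theta\dd\theta=2$. Hence $G=S+(a\hat\mu-\nu)X\to\pi-2$.
\end{proof}

\end{document}
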